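\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\medskip}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bn}{{\bf n}}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}
\title{Vacuum averages of the Coulomb interaction and the inverse Faddeev-Popov operator in lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when the local relation between the inverse Faddeev-Popov operator and the non-Abelian Coulomb interaction can be averaged over gauge fields. The relation is exact on the lattice in the logarithmic Coulomb gauge. On a finite lattice, the Coulomb interaction averaged over the Gribov region is infinite for every SU($N$) and every separation of the charges, although the ghost propagator is finite. For SU(2) and SU(3), its average over the fundamental modular region is finite, but its variance is not.
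\end{abstract}
\maketitle

In Coulomb-gauge QCD, static color charges interact through the kernel $\cC=\cD(-\partial^2)\cD$, where $\cD=M^{-1}$ is the inverse of the Faddeev-Popov operator $M=-\partial\cdot D$. Swift~\cite{swift} found, and Haller and Ren~\cite{hr} proved, that in a fixed transverse field $A$
\be
\cC=\frac{\partial(g\cD)}{\partial g}\,.
\label{eq:swift}
\ee
Gribov's account of confinement~\cite{gribov,goz} concerns the vacuum averages of $\cD$ and $\cC$, which are the ghost propagator and the color-Coulomb potential. Eq.~(\ref{eq:swift}) turns a simple pole of $\cD$ at the Gribov horizon into a double pole of $\cC$, whereas the Faddeev-Popov determinant supplies only a simple zero. Whether Eq.~(\ref{eq:swift}) has an average therefore depends on how the region of integration meets the horizon.\s

Averaged forms of Eq.~(\ref{eq:swift}) are used in variational calculations~\cite{szsw,fr}, with an approximation that is known to fail in $1+1$ dimensions~\cite{rs}. Simulations find that $\cC$ is far more sensitive than $\cD$ to the choice of Gribov copy~\cite{voigt,burgio}. For individual fields, the approach to the horizon is analyzed in Refs.~\cite{cm,tedesco}. Gribov and van Baal~\cite{gribov,vanbaal} described the cubic and quartic degeneracies of the gauge functional at the horizon, taking the cubic one to be generic. The exponent $5/2$ that appears below is the one predicted for the curvature at the absolute minimum of a random function~\cite{gc}. To our knowledge, none of this work decides whether the average of $\cC$ exists. We decide it here for the lattice theory, without truncation and at any coupling.\s

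The lattice is $\mathbb Z_L^3$ with $L\ge3$. The links are $U_{xy}=U_{yx}^{-1}\in G={\rm SU}(N)$, and the Lie algebra has the norm $|a|^2=-\frac12\tr a^2$. Gauge transformations act by $U^h_{xy}=h_xU_{xy}h_y^{-1}$, and we remove the constant ones by setting $h_0=1$. The logarithmic gauge~\cite{log} minimizes
\be
F=\tfrac12\sum_\ell{\rm dist}(U_\ell,1)^2
\ee
along each orbit. Off the cut locus of the identity, a link has a unique representation $U_\ell=e^{a_\ell}$ in which $X_\ell={\rm ad}\,a_\ell$ has operator norm below $2\pi$, and then ${\rm dist}(U_\ell,1)=|a_\ell|$. The field $a$ is the lattice form of $gA$. Write $\nabla\omega=\omega_x-\omega_y$ on the link $(xy)$. Along $h=e^{t\omega}$ one has
\begin{gather}
\dot a=\tfrac X2\coth\tfrac X2\,\nabla\omega-\tfrac X2(\omega_x+\omega_y),\qquad
\dot F=\sum_\ell a\cdot\nabla\omega,\nonumber\\
\ddot F=Q_a(\omega)\equiv\sum_\ell\left[\nabla\omega\cdot\tfrac X2\coth\tfrac X2\,\nabla\omega-\omega_x\cdot X\omega_y\right].
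\label{eq:Q}
\end{gather}
The stationary points thus lie in the linear space $T$ of fields with $({\rm div}\,a)_x\equiv\sum_ya_{xy}=0$. On $T$ we have $Q_a(\omega)=\omega\cdot M\omega$, where $M\omega={\rm div}\,\dot a$. Since $M$ annihilates constants, we restrict it to functions of zero mean. Its lowest eigenvalue is denoted by $\lambda$.

A variation $\delta U\,U^{-1}=\xi$ changes ${\rm div}\,a$ by $S\xi={\rm div}[X(e^X-1)^{-1}\xi]$, and the gauge rotation $-M^{-1}S\xi$ restores the gauge. The Kogut-Susskind electric energy therefore couples static charges through (compare Ref.~\cite{zw})
\be
\cC=M^{-1}KM^{-1},\qquad K=SS^T,\qquad
\omega\cdot K\omega=\sum_\ell\nabla\omega\cdot\Big(\frac{X/2}{\sinh(X/2)}\Big)^2\nabla\omega\,.
\ee
Up to a constant factor, the Coulomb energy of a singlet pair at $x\ne y$ is
\be
V_{xy}=\tfrac12\tr[\cC(x,x)+\cC(y,y)-2\cC(x,y)]\ge0\,.
\ee

The Gribov region $\Omega$ consists of the fields in $T$ with $\|X_\ell\|<2\pi$ and $M>0$. The fundamental modular region $\Lambda$ consists of the absolute minima of $F$. Let $w(U)$ be any continuous, positive, gauge-invariant density, such as the time-slice marginal of the Wilson measure or the squared Kogut-Susskind ground state. For $R=\Omega$ or $\Lambda$ we define
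\be
\langle O\rangle_R=\frac1{Z_R}\int_R da\;j\,w\,\det M\;O\,,\qquad\langle1\rangle_R=1,
\ee
where $j$ is the Jacobian of the exponential map, and we write $P_R$ for the corresponding probability. By the Faddeev-Popov change of variables, $\langle\cdot\rangle_\Omega$ sums over the nondegenerate local minima of each orbit. Likewise $\langle\cdot\rangle_\Lambda$ takes the absolute minimum, which is unique and nondegenerate on almost every orbit. Below, $\epsilon$ is small, and the positive constants $c,c',\delta$ may depend on $L$, $N$ and $w$. We will prove three statements.\s

{\bf (A)} {\em Wherever $M(sa)$ is defined and invertible, $\cC(sa)=\partial_s[s\cD(sa)]$. For $R=\Omega$ or $\Lambda$, the ghost propagator $\langle\cD\rangle_R$ is finite, and}
\be
\langle\cC(sa)\rangle_R=\frac{\partial}{\partial s}\Big(s\,\langle\cD(sa)\rangle_R\Big),\qquad0<s<1.
\label{eq:A}
\ee

{\bf (B)} {\em For every $N\ge2$ and every $x\ne y$,}
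\be
c\,\epsilon^2\le P_\Omega(\lambda<\epsilon)\le c'\epsilon^2,\qquad\langle V_{xy}\rangle_\Omega=\infty\,.
\label{eq:B}
\ee
{\em As $s\to1$, $\langle\cC(sa)\rangle_\Omega=[\Sigma+o(1)]\ln\frac1{1-s}$, where $\Sigma$ is the horizon integral in Eq.~(\ref{eq:Sigma}). The contribution of $\Sigma$ to each $V_{xy}$ is strictly positive.}\s

{\bf (C)} {\em For $N=2$ and $N=3$, there is a $\delta>0$ such that}
\be
c\,\epsilon^{5/2}\le P_\Lambda(\lambda<\epsilon)\le c'\epsilon^{2+\delta}.
\label{eq:C}
\ee
{\em The average $\langle\cC\rangle_\Lambda$ is finite, and Eq.~(\ref{eq:A}) holds in $\Lambda$ at $s=1$, with the derivative taken from the left. However, $\langle V_{xy}^{5/4}\rangle_\Lambda=\infty$ for every $x\ne y$.}\s

The lower bounds in Eqs.~(\ref{eq:B}) and (\ref{eq:C}), together with $\langle V_{xy}\rangle_\Omega=\infty$ and $\langle V_{xy}^{5/4}\rangle_\Lambda=\infty$, will be proved for every $N$. They will also be proved for the functional used in most simulations,
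\be
F_{\rm st}=\tfrac12\sum_\ell{\rm Re}\,\tr(1-U_\ell).
\ee
In that case $M$ is the Hessian of $F_{\rm st}$, and $K$ is replaced by the positive lattice Laplacian $\Delta$.\s

We begin with (A). The operator $1-s\partial_s$ annihilates the last term of $Q_{sa}$ and converts the first into the form of $K(sa)$. Hence
\be
\frac{\partial}{\partial s}\frac{M(sa)}s=-\frac{K(sa)}{s^2}\,.
\label{eq:mono}
\ee
Differentiating the inverse of $M(sa)/s$ gives $\cC(sa)=\partial_s[s\cD(sa)]$. No expansion in $g$ is involved.

If $X$ has eigenvalues $\pm2i\vartheta$, those of $\frac X2\coth\frac X2$ are $\vartheta\cot\vartheta\le1$. Testing $M\ge0$ on a function supported at one site gives $\vartheta\cot\vartheta\ge-5$ on every link. So $\overline\Omega$ is compact and stays away from $\|X\|=2\pi$. On it, $j$ and $w$ are bounded above and below, and $\Delta\le K\le c\Delta$.

By Eq.~(\ref{eq:mono}), each ray in $T$ crosses the horizon $\partial\Omega$ exactly once. We write $a=ra_*$ with $a_*\in\partial\Omega$, and $da=r^{\nu-1}dr\,d\sigma(a_*)$ with $\nu=\dim T$. Integrating Eq.~(\ref{eq:mono}) from $r$ to 1 gives
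\be
rM(a_*)+(1-r)\Delta\le M(ra_*)\le rM(a_*)+c(1-r)\Delta\,.
\ee
(The first inequality is the analog of a bound in Ref.~\cite{cm}.) Let $Y\subset\partial\Omega$ be the set where the zero mode is simple. Uniformly in $a_*$,
\be
c(1-r)\le\lambda\le c'(1-r),\qquad
\det M\le c'\begin{cases}1-r,&a_*\in Y,\\(1-r)^2,&a_*\notin Y.\end{cases}
\label{eq:radial}
\ee

The minimum of $\sqrt{2F}$ on an orbit is the distance from $U$ to the set of pure gauges. Suppose that $e^a$ is an absolute minimum, with $a$ a shortest logarithm. By the triangle inequality, $e^{sa}$ is then an absolute minimum for every $s<1$. Thus $\Lambda$ is a closed star-shaped subset of $\overline\Omega$, given by $r\le1-\gamma(a_*)$ for some lower semicontinuous function $\gamma\ge0$.

Eq.~(\ref{eq:radial}) shows that $\cD\det M$ is bounded, so $\langle\cD\rangle_R$ is finite. For $s<1$, the kernels $\cD(sa)$ and $\cC(sa)$ are bounded on $\overline\Omega$, which justifies Eq.~(\ref{eq:A}). This proves (A).

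The upper bound in Eq.~(\ref{eq:B}) follows by integrating Eq.~(\ref{eq:radial}) over $r$. To find the logarithm, let $a_*\in Y$ have unit zero mode $\psi$, and put $\kappa=\psi\cdot K\psi$. As $r\to1$, Eq.~(\ref{eq:mono}) gives
\[
\lambda(ra_*)\sim\kappa(1-r),\qquad\cC(ra_*)\sim\frac{\psi\psi^T}{\kappa(1-r)^2}.
\]
As $r,s\to1$, the product $\det M(ra_*)\,\cC(sra_*)$ is therefore asymptotic to ${\rm adj}\,M(a_*)\,(1-r)(1-sr)^{-2}$, where ${\rm adj}$ denotes the adjugate. On every ray this product is bounded by $c(1-r)(1-sr)^{-2}$, and the integral of $(1-r)(1-sr)^{-2}$ over $r$ is $\ln\frac1{1-s}+O(1)$. Rays outside $Y$ contribute $O(1)$, and the adjugate vanishes there. Dominated convergence gives the asymptotic formula in (B), with
\be
\Sigma=\frac1{Z_\Omega}\int_{\partial\Omega}d\sigma\;j\,w\;{\rm adj}\,M\,.
\label{eq:Sigma}
\ee

We next prove the lower bounds, by constructing a fold on the horizon and a cusp on the boundary of $\Lambda$. Embed SU(2) in the upper left corner of $G$, and identify its algebra with the pure quaternions. On a link $e^{\theta\bn}$ with $|\bn|=1$, the functionals $F$ and $F_{\rm st}$ take the values $f(\theta)=\theta^2/2$ and $f(\theta)=1-\cos\theta$, respectively. We treat them together, and set $\theta=\pi/L$.

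Let $U^0$ equal $-1\in{\rm SU}(2)$ on the links from $x_1=L-1$ to $x_1=0$, and 1 on all other links. The transformation $h^\bn_x=e^{-\theta x_1\bn}$ puts $e^{\theta\bn}$ on every link in direction 1 and leaves the other links trivial. The sphere of these transformations is exactly the set of absolute minima. For $F$, the link lengths on each closed line in direction 1 sum to at least $\pi$, and the minimum requires equal steps along a shortest geodesic. For $F_{\rm st}=\frac14\sum\|h_xU_{xy}-h_y\|^2_{\rm HS}$, the minimum requires the first two columns of $h$ to lie in the lowest antiperiodic Fourier space and the other columns to be constant. In both cases $h=h^\bn$.

At $h^\bn$ the Hessian is diagonal in momentum, with eigenvalues $\mu(p_1)+4\sin^2\frac{p_2}2+4\sin^2\frac{p_3}2$. Regard the two components of $\omega\in su(2)$ perpendicular to $\bn$ as one complex field. The parallel and perpendicular components then have
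\be
\mu_\parallel=4f''(\theta)\sin^2\frac{p_1}2,\qquad
\mu_\perp=\frac{2f'(\theta)}{\sin\theta}\,[\cos\theta-\cos(p_1+\theta)].
\label{eq:mu}
\ee
For the generators outside $su(2)$, $\mu$ is a positive multiple of $1-\cos p_1$ or of $\cos\frac\theta2-\cos(p_1\pm\frac\theta2)$. Since $p_1\in2\theta\mathbb Z$, the only nonconstant zero modes are the perpendicular fields proportional to $e^{-2i\theta x_1}$. These are tangent to the sphere. For $U$ near $U^0$ we can therefore minimize smoothly over the normal directions, which leaves a function $W(\bn;U)$ on the sphere.

Now multiply the links equal to $-1$ by $e^{\eta^2b}$, with $b\in su(2)$. On the link from $x$ to $x+\hat2$ put $e^{\eta\varphi_x}$, where
\be
\varphi_x={\bf e}_1\cos2\theta(x_1+x_2)+{\bf e}_2\cos2\theta(x_1-x_2).
\ee
To order $\eta^2$, the first change adds $\eta^2L^2f'(\theta)\,b\cdot\bn$ to $W$. The second adds a constant and $-\frac12\eta^2J\cdot M^{-1}J$, where $J$ is the divergence of $h^\bn\varphi(h^\bn)^{-1}$.

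The two waves in $\varphi$ have distinct momenta and contribute separately. Conjugation by $h^\bn$ shifts the momenta of the perpendicular components from $p_1=\pm2\theta$ to $p_1=0,-4\theta$. Put
\[
\mu_*=4\sin^2\theta,\qquad\mu_0=\mu_\parallel(2\theta)=4f''\sin^2\theta,\qquad\mu_1=\mu_\perp(-4\theta)=8f'\sin\theta\cos\theta.
\]
A wave with color ${\bf e}$ contributes
\be
-\frac{\eta^2L^3}4\left[({\bf e}\cdot\bn)^2\frac{\mu_*}{\mu_*+\mu_0}
+\frac{1-({\bf e}\cdot\bn)^2}2\Big(1+\frac{\mu_*}{\mu_*+\mu_1}\Big)\right].
\ee
Both functionals have $0<\mu_1\le2\mu_0$. By strict convexity of $\mu\mapsto\mu_*/(\mu_*+\mu)$, this contribution is a constant plus $c_0\eta^2({\bf e}\cdot\bn)^2$, with $c_0>0$. Choosing $L^2f'b=-c_0(\beta_1,0,\beta_3)$, we obtain
\be
W={\rm const}+c_0\eta^2\left[-\beta_1n_1-\beta_3n_3-n_3^2+O(\eta)\right],
\ee
where the error estimate also holds for derivatives in $\bn$ and $\beta$.

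The bracket is the Stoner-Wohlfarth energy~\cite{sw}. For $\beta_1>0$ it has a nondegenerate minimum in the azimuth about ${\bf e}_3$. Eliminating the azimuth leaves, with $t=n_3$,
\[
W_0(t)=-\beta_1\sqrt{1-t^2}-\beta_3t-t^2.
\]
At $\beta_1=2(1-t_0^2)^{3/2}$ and $\beta_3=-2t_0^3$, with $0<t_0<1$, there is a fold: $W_0'=W_0''=0\ne W_0'''$ at $t_0$. At $\beta_1=2$ and $\beta_3=0$ there is a cusp: $W_0=-2+(1-\sqrt{1-t^2})^2$ has a quartic minimum at $t=0$, which is its only absolute minimum.

At both points the Jacobian $\partial(W_0',W_0'')/\partial(\beta_3,\beta_1)$ is nonzero. By the implicit function theorem, both points persist for a small fixed $\eta$, and their unfoldings are versal. The normal form theorem for these singularities~\cite{agv} then provides smooth local coordinates $u_1,u_2,\dots$ on the space of all link configurations, and coordinates $(t,z)$ on the gauge group, in which the functional is
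\be
t^3-u_1t+|z|^2\qquad\text{or}\qquad t^4+u_2t^2+u_1t+|z|^2,
\label{eq:nf}
\ee
up to a function of $u$ alone. At a minimum, $\lambda$ is comparable to the second derivative in $t$.

Near the fold, the configurations with $0<u_1<\epsilon^2$ fill a volume of order $\epsilon^2$, and they have a local minimum with $\lambda\le c\epsilon$. Near the cusp, the absolute minimum stays in the coordinate patch, because it is unique at $u=0$. The configurations with $|u_2|<\epsilon$ and $|u_1|<\epsilon^{3/2}$ fill a volume of order $\epsilon^{5/2}$. Their minima have $|t|\le c\sqrt\epsilon$, and hence $\lambda\le c\epsilon$. This proves both lower bounds.

For small $\eta$, the lowest eigenvector $\psi$ at these minima is close to a unit zero mode of Eq.~(\ref{eq:mu}). So $|\psi_x-\psi_y|\ge c$ whenever $x_1\ne y_1$. Since $\cC\ge cM^{-2}\ge c\lambda^{-2}\psi\psi^T$, we have $V_{xy}\ge c\lambda^{-2}$ on the sets just constructed. Permuting the axes covers every pair $x\ne y$. For large $v$, therefore,
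\be
P_\Omega(V_{xy}>v)\ge c\,v^{-1},\qquad P_\Lambda(V_{xy}>v)\ge c\,v^{-5/4}.
\label{eq:tails}
\ee
These bounds give the two divergent moments. The fold point belongs to $Y$, and near it ${\rm adj}\,M$ is a positive multiple of $\psi\psi^T$. Hence $\Sigma$ contributes positively to $V_{xy}$, and (B) is proved.\s

It remains to prove the upper bound in Eq.~(\ref{eq:C}), for the logarithmic gauge. The main step is the following.\s

{\bf (D)} {\em For $N=2$ and $N=3$, the set $Y\cap\Lambda$ has measure zero in the horizon.}\s

This cannot be assumed on grounds of genericity, because the functional is fixed. The distance to a submanifold can violate the analogous statement, as the distance to an ordinary torus does along its core circle.

The sets and functions involved are built from analytic maps on compact domains, so they are globally subanalytic. We use the following standard facts about this class~\cite{sub}. It is closed under Boolean operations, closure and projection, and each of its sets is a finite union of analytic manifolds. The locus over which the fibers of a map have a given dimension belongs to the class, and over that locus the dimensions of base and fiber add. A positive function of $t>0$ in the class exceeds $ct^k$ near 0, for some $k$. The $t$-neighborhood of a compact set of positive codimension has volume $O(t)$.

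To see that (D) suffices, identify the horizon with the sphere of directions. Let ${\cal N}$ be the union of $Y\cap\Lambda$ and the boundary of the open set $Y$. By (D), ${\cal N}$ is a compact set of positive codimension. The points of $Y$ at distance at least $t$ from ${\cal N}$ form a compact set, on which $\gamma$ has a positive minimum. This minimum exceeds $ct^k$, where we may take $k\ge1$. Hence
\[
\sigma\{a_*\in Y:\gamma<\epsilon\}\le c\,\epsilon^\delta,\qquad\delta=1/k.
\]
By Eq.~(\ref{eq:radial}), a ray through $Y$ meets $\Lambda\cap\{\lambda<\epsilon\}$ only if $\gamma<c\epsilon$, and it then contributes $O(\epsilon^2)$. The other rays contribute $O(\epsilon^3)$. This gives the upper bound in Eq.~(\ref{eq:C}), so $\langle\lambda^{-2}\rangle_\Lambda<\infty$. For $s\le1$, Eq.~(\ref{eq:radial}) gives $\|\cC(sa)\|\le c\lambda(a)^{-2}$, and dominated convergence extends Eq.~(\ref{eq:A}) to $s=1$.\s

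To prove (D), note that $Y$ is an analytic hypersurface in $T$, since the simple eigenvalue $\lambda$ has a nonzero radial derivative. If (D) were false, $\Lambda$ would contain an open piece $H$ of $Y$. We will show that $H$ is then covered by finitely many subsets of $T$ of codimension at least two, which is impossible. We repeatedly use two properties of the lattice. At least six links leave every nonempty proper set of sites. The $a_\ell$ on the links outside any spanning tree are free coordinates on $T$.

Let $a\in H$ have zero mode $\psi$, and put $\omega=\psi-\psi_0$. The variation $\dot a$ in Eq.~(\ref{eq:Q}) lies in $T$. Since $a$ is a minimum, the third derivative of $F$ along $e^{t\omega}$ vanishes. By Eq.~(\ref{eq:Q}), that derivative is the derivative of $Q_a(\psi)$ along $\dot a$. Hence $\dot a$ is tangent to $H$.

It follows that the map $(a,h)\mapsto U$ defined by $U^h=e^a$, restricted to $a\in H$, has a one-dimensional kernel everywhere. By the constant rank theorem, its image is locally a submanifold ${\cal Z}$ of codimension two, and its fibers are analytic curves. Every point of a fiber is stationary, so $F$ is constant on the fiber and descends to a function on ${\cal Z}$.

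At a point $(a,h)$ of a fiber, the gradient of $U\mapsto F(U^h)$ is $v_{xy}=h_x^{-1}a_{xy}h_x$. By stationarity, its projection on the tangent space of ${\cal Z}$ is the gradient of the descended function. This projection and the length $|v|=\sqrt{2F}$ are both constant on the fiber. Therefore $v$ moves on a round circle in a plane normal to ${\cal Z}$, as in the classical theory of canal surfaces.

Fix $a\in H$ and $U=e^a$, and parametrize the fiber through $(a,1)$ by the angle on this circle. On each link, in either orientation,
\be
v(\tau)=i\big(B+Ee^{i\tau}+E^\dagger e^{-i\tau}\big),\qquad v(0)=a,\qquad
k_{xy}(\tau)\equiv e^{-v_{xy}(\tau)}U_{xy}=h_x(\tau)^{-1}h_y(\tau),
\label{eq:circle}
\ee
where $B$ is Hermitian and $B$ and $E$ are traceless. The last equation shows that $v$ determines $h$, so the circle is not a point. We may assume that each $a_\ell$ has distinct eigenvalues, since this fails only in codimension three. There are two cases.\s

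In the first case, the spectrum of some $v_\ell(\tau)$ depends on $\tau$. Choose a plaquette containing $\ell$, so that $k_1k_2k_3k_4=1$. On each of its links, write
\[
e^{-v}=\sum_je^{i\theta_j(\tau)}P_j(\tau).
\]
The $\theta_j$ and the projectors $P_j$ are analytic near $\tau=0$ and algebraic in $e^{i\tau}$.

Exponentials of algebraic functions with nonconstant differences are linearly independent over the algebraic functions. Indeed, dividing a shortest relation by one of its terms and differentiating would make $e^\phi$ algebraic for some nonconstant algebraic $\phi$. But $e^\phi$ has an essential singularity at each pole of $\phi$.

Order the $\theta_j$, modulo constants, by their growth at small $\tau>0$. On each link, select all those in the highest class. Since $\sum_j\theta_j=0$, this class is nonnegative, and it is positive on $\ell$. The sum of the four highest classes is therefore nonconstant, and no other choice of classes produces it. Its coefficient in the plaquette identity must vanish.

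At $\tau=0$ we have $e^{-v}=U^{-1}$, so this coefficient is $\Pi_1\Pi_2\Pi_3\Pi_4$, where $\Pi_i$ is a nonzero spectral projector of $a_i$. Take the first $i$ for which $\Pi_1\cdots\Pi_i=0$. An eigenvector of $a_i$ is then orthogonal to a nonzero vector determined by the preceding links, which is a condition of real codimension two. The four $a_i$ can be varied independently in $T$, because removing their links leaves the lattice connected. So the first case occurs only in codimension at least two.\s

In the second case, every $v_\ell(\tau)$ has constant spectrum. Let $I$ be the set of single-link loops $v(\tau)$ of the form in Eq.~(\ref{eq:circle}) that have constant spectrum and $\|{\rm ad}\,v\|<2\pi$. Let $\rho(v)$ be the dimension of the real span of the matrices $zO+\bar zO^\dagger$, where $z\in\mathbb C$ and $O=E$, $E^2$ or $EB+BE$. These matrices come from the nonconstant Fourier modes of $v$ and $v^2$, and they are traceless. We claim that, for $N=2,3$,
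\be
\dim I_\rho\le\dim G+\rho,\qquad I_\rho\equiv\{v\in I:\rho(v)=\rho\}.
\label{eq:link}
\ee
Constancy of $\tr v^2$ and $\tr v^3$ makes $E$ nilpotent. If $E=0$, then $\rho=0$ and the loop has $\dim G$ parameters. Otherwise $\rho\ge2$.

Suppose that $E=|\alpha\rangle\langle\beta|$ has rank one. The coefficient of $e^{i\tau}$ in the characteristic polynomial of $v$ must vanish, which gives $\langle\beta|B^j|\alpha\rangle=0$ for all $j\ge0$. If $P$ projects on the span of the vectors $B^j\alpha$, it follows that
\[
v(\tau)=e^{i\tau P}v(0)e^{-i\tau P}.
\]
Such loops have at most $\dim G+2(N-1)$ parameters, which settles $N=2$. For $N=3$ we have $\rho=4$ unless $EB+BE$ is a multiple of $E$. In that exceptional case, $\alpha$ and $\beta$ are eigenvectors of $B$. The loop is then fixed by a flag, two eigenvalues and one complex number, so it has $6+2+2=8+2$ parameters, as required.

Suppose that $N=3$ and $E$ has rank two. Choose a unitary frame, which costs eight parameters, in which $E$ is strictly upper triangular with $E_{12}>0$ and $q\equiv E_{23}>0$. We must show that at most $\rho$ further parameters remain. Put $\zeta=E_{13}$, $\chi=B_{21}$ and $d=B_{11}-B_{33}$. The conditions $\tr E^2B=0$, $\tr EB=0$ and $\tr(E^2E^\dagger+EB^2)=0$ become
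\be
B_{31}=0,\qquad B_{32}=-E_{12}\chi/q,\qquad q^2\bar\zeta-\chi^2\zeta+q\chi d=0.
\label{eq:su3}
\ee
If $|\chi|\ne q$, the last equation determines $\zeta$. If $|\chi|=q$, it leaves at most one real parameter in $\zeta$. In either case, at most six parameters remain.

The matrix $O=EB+BE$ is upper triangular, with diagonal $E_{12}\chi\,(1,0,-1)$ and
\[
O_{12}/E_{12}-O_{23}/q=d-2\zeta\chi/q.
\]
If this number is nonzero, the strictly upper triangular parts of $E$, $E^2$ and $O$ are independent, so $\rho=6$. If it vanishes, multiplying the last of Eqs.~(\ref{eq:su3}) by $\bar\chi$ gives $d\,(q^2+|\chi|^2)=0$. Then $d=0$ and $\zeta=0$. For $\chi\ne0$, five parameters remain and $\rho=5$. For $\chi=0$, three remain and $\rho=4$. This proves Eq.~(\ref{eq:link}).

Now consider the map $v\mapsto k=e^{-v}e^{v(0)}$ on $I_\rho$. Because the spectrum is constant, $k$ is a trigonometric polynomial of degree at most $N-1$. A point in a fiber of this map is determined by $U=e^{v(0)}$, through $e^{v(\tau)}=Uk(\tau)^{-1}$. A variation $\delta U\,U^{-1}=\xi$ within the fiber changes $\tr v^j$ by $j\,\tr(\xi v^{j-1})$, and this must be independent of $\tau$. So $\xi$ is orthogonal to the span that defines $\rho$, and the fiber has dimension $\dim G-m$ with $m\ge\rho$.

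Split each $I_\rho$ into finitely many pieces according to the value of $m$. By Eq.~(\ref{eq:link}), the loops $k$ arising from a piece form a set of dimension at most $\rho+m\le2m$. Given $k$, the variable $a=v(0)$ is confined to codimension $m$. The value $m=0$ occurs exactly for constant $v$, and then $k=1$.

Fix an assignment of one piece to each link, and let ${\cal T}$ be a spanning tree that minimizes $\sum_{\ell\in{\cal T}}m_\ell$. The loops $k_\ell$ on ${\cal T}$ have at most $2\sum_{\cal T}m_\ell$ parameters. By Eq.~(\ref{eq:circle}) they determine $h(\tau)$, and with it all the other $k_\ell$. Each coordinate $a_\ell$ with $\ell\notin{\cal T}$ is then confined to codimension $m_\ell$. The fields $a\in T$ that admit this assignment therefore have codimension at least
\be
\sum_\ell m_\ell-3\sum_{\ell\in{\cal T}}m_\ell
=\sum_{j\ge1}\Big(\#\{\ell:m_\ell\ge j\}-3\,\#\{\ell\in{\cal T}:m_\ell\ge j\}\Big).
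\label{eq:count}
\ee
Let $n_j$ be the number of connected components of the lattice when only the links with $m_\ell<j$ are kept. A minimal spanning tree has exactly $n_j-1$ links with $m_\ell\ge j$. If $n_j\ge2$, at least six links leave each component, so at least $3n_j$ links have $m_\ell\ge j$. Every term in Eq.~(\ref{eq:count}) is thus nonnegative, and it is at least 3 when $n_j\ge2$.

Finally, $n_1\ge2$, since otherwise $h(\tau)$ would equal 1 at every site. So the second case occurs only in codimension at least three. This proves (D), and with it (C).\s

One consequence concerns the use of Eq.~(\ref{eq:swift}) for vacuum averages. In terms of $a=gA$, neither $M$ nor $\Omega$ depends on the coupling. The ghost propagator $\langle\cD\rangle_\Omega$ depends on $g$ only through $w$, and it is a smooth function of $g>0$ for the Wilson measure. The equation $\langle\cC\rangle_\Omega=\partial_g(g\langle\cD\rangle_\Omega)$ therefore sets an infinite quantity equal to a finite one. The correct statement is Eq.~(\ref{eq:A}), in which the field is rescaled while the state is held fixed. For SU(2) and SU(3), it reaches the physical point $s=1$ with a finite value in $\Lambda$, and it diverges there in $\Omega$.

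A second consequence concerns numerical gauge fixing. The first bound in Eq.~(\ref{eq:tails}) holds for any rule that selects the minimum near our fold with probability bounded below. Steepest descent of $F_{\rm st}$ from a Haar-random starting point is such a rule. By the reduction theorem for a saddle-node~\cite{arnold}, the flow near the fold is topologically equivalent, continuously in $u$, to $\dot t=u_1-3t^2$, $\dot z=-z$. Hence one fixed open set of starting points flows to this minimum for all small $u$ with $u_1>0$. Any finite number of independent starts all land in that set with positive probability.

The Coulomb energy of the best of finitely many such copies thus has infinite mean, and its sample average grows without bound as independent configurations are added. Exact minimization makes the mean finite in the setting of (C), but even then the variance is infinite. These results are consistent with the sensitivity to copies reported in Refs.~\cite{voigt,burgio}. They do not apply to the potential defined through correlators of temporal links, which is a different observable.\s

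Eq.~(\ref{eq:swift}) relates the singularities of $\cC$ and $\cD$ one field at a time, while (A)--(C) determine which of them survive the average. The divergence in (B) is present at finite volume and arbitrarily weak coupling, so it is distinct from the infinite-volume divergence associated with confinement~\cite{goz}. We have not estimated how our constants depend on $L$ or on the coupling. We have also not proved that $\delta=1/2$, or that $\langle\cC\rangle_\Lambda$ is finite for $F_{\rm st}$ or for $N\ge4$. In the logarithmic gauge, the restriction to $N\le3$ enters only through Eq.~(\ref{eq:link}).

\end{document}
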